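\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hxi}{\widehat{\xi}}
\newcommand{\htheta}{\widehat{\theta}}
\newcommand{\bg}{\overline{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\sc Schr\"odinger manifolds\\ with prescribed Bargmann boundary}
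\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duval and Lazzarini defined Schr\"odinger manifolds as non-relativistic counterparts of Poincar\'e metrics, constructed one with conformally flat boundary, and left existence and uniqueness open in general. We prove that every conformal Bargmann structure, in every spatial dimension, bounds a Schr\"odinger manifold. We determine how far it is unique, identify its asymptotic symmetries with the Schr\"odinger group of the boundary, and show that the Bargmann condition is locally necessary. Our main result replaces asymptotic solutions by exact ones. If the instantaneous spaces are compact, or more generally have bounded geometry, the Poincar\'e metric can be chosen to solve Einstein's equation exactly near the whole boundary, for all time. No analyticity, smallness or field equation is assumed, and the Newton and Coriolis potentials are arbitrary.
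\end{abstract}

\tableofcontents

\section{Introduction}

The symmetries of the Schr\"odinger equation become geometric once non-relativistic spacetime is extended by one dimension. The extension is a Bargmann manifold, that is, a Lorentz manifold with a parallel null vector field \cite{DBKP}, and the Schr\"odinger group consists of the conformal transformations that fix this vector field \cite{DGH}. With one more dimension the same group acts by isometries. Son \cite{Son} and Balasubramanian and McGreevy \cite{BM} based a non-relativistic version of the AdS/CFT correspondence on the metric
\begin{equation}\label{SBM}
\hg=\frac1{r^2}\Big[\sum_{a=1}^d(\dd x^a)^2+2\,\dd t\,\dd s+\dd r^2-\frac{\dd t^2}{r^2}\Big].
\end{equation}

Duval and Lazzarini \cite{DL} placed (\ref{SBM}) within the Fefferman--Graham theory of Poincar\'e metrics \cite{FG}. They defined \emph{Schr\"odinger manifolds} having a conformal Bargmann structure as boundary. Their main theorem states that a certain homogeneous space, locally isometric to (\ref{SBM}), is such a manifold; its boundary is conformally flat. They left three questions open: existence and uniqueness for other boundaries, the relation between the automorphisms of boundary and bulk, and the case of the Fefferman metrics of CR geometry.

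Several earlier results bear on these questions. Hartong and Rollier \cite{HR} obtained Fefferman--Graham expansions for locally Schr\"odinger spacetimes from the null Killing fields of AdS. Leistner and Nurowski \cite{LN} computed the ambient metrics of \emph{pp}-waves, and Anderson, Leistner, Lischewski and Nurowski \cite{ALLN} treated null Ricci Walker metrics. The latter include the Bargmann metrics whose Ricci tensor is a multiple of the square of the clock, and for these the equations are linear. The general formal series of \cite{FG} need not converge when the data are merely smooth. For such data, exact Riemannian solutions are known near the round sphere by Graham and Lee \cite{GL}, and on a collar of any closed manifold by Gursky and Sz\'ekelyhidi \cite{GS}. In Lorentz signature, Friedrich \cite{Fri} and Enciso and Kamran \cite{EK} solve for a short time from compatible Cauchy data, and Chru\'sciel and Delay \cite{CD} construct stationary solutions by perturbation. None of these existence theorems provides a null Killing field.

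The purpose of this article is to answer the three questions, and then to solve Einstein's equation exactly. The results are as follows.

Every conformal Bargmann structure bounds a Schr\"odinger manifold, unique up to the order allowed by the Fefferman--Graham expansion; in odd dimension we classify all the infinite jets (Theorem \ref{formalThm}). The asymptotic automorphisms are those of the boundary (Corollary \ref{autCor}). The Bargmann condition is locally necessary, which excludes Fefferman metrics (Proposition \ref{conversePro}). Our main result is Theorem \ref{mainThm}: if the instantaneous spaces have bounded geometry, in particular if they are compact, there is an \emph{exact} Schr\"odinger manifold along the whole boundary. Locally in space no hypothesis is needed (Corollary \ref{localCor}).

The proof of the main result reduces Einstein's equation to a triangular system of elliptic equations on the surfaces of constant time. The first of these is a quasi-Einstein equation, whose formal theory is due to Case and Khaitan \cite{CK}. As in \cite{GL,GS}, we use DeTurck's trick, and as in \cite{GS} we work on a thin collar. The linear problem of \cite{GS} has a cokernel, which is removed there by a generic choice of metric. We need smooth dependence on time, so we use instead a problem without cokernel. Its inner boundary is umbilic, like a Randall--Sundrum brane \cite{RS}, and is held in place by a scalar function, an idea going back to Goldberger and Wise \cite{GW}. A gauge close to Metsaev's modified de Donder gauge \cite{Met} then reduces the linear theory to the maximum principle.

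The article is organized as follows. Section \ref{defSection} recalls the definitions and the results we use from \cite{FG}. Section \ref{formalSection} contains the formal theory. Section \ref{exactSection} constructs the exact solutions and ends with the main theorem. Section \ref{conclusionSection} states what remains open.

\section{Conformal Bargmann structures and Schr\"odinger manifolds}\label{defSection}

Throughout, $d\ge1$ is the spatial dimension, and
\[
n=d+2,\qquad m=d+1,\qquad D=r\partial_r,\qquad \Delta=\tr\nabla^2 .
\]
All data are of class $C^\infty$.

\subsection{Conformal Bargmann structures}

A \emph{Bargmann manifold} $(M,g,\xi)$ is an $n$-dimensional principal bundle $M\to\cM$, with group $H=\bbR$ or $\mathrm U(1)$, carrying a Lorentz metric $g$ for which the generator $\xi$ of $H$ is null and parallel. The \emph{clock} $\theta=g(\xi)$ is closed. Locally $\theta=\dd t$, $\xi=\partial_s$ and
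\begin{equation}\label{Barg}
\boxed{\,g=h_{ab}\,\dd x^a\dd x^b+2\,\dd t\odot(\dd s+A_a\dd x^a+U\dd t)\,}
\end{equation}
where the spatial metric $h$ and the Coriolis and Newton potentials $A$, $U$ depend on $(x,t)$. Multiplying $g$ by a positive function of time gives another Bargmann metric, with a new time coordinate. The resulting class is a \emph{conformal Bargmann structure} $(M,[g],\xi)$. Its \emph{Schr\"odinger group} $\Sch(M,g,\xi)$ consists of the conformal diffeomorphisms that preserve $\xi$.

\subsection{Poincar\'e metrics according to Fefferman and Graham}\label{FGSection}

Let $\hM$ be a neighborhood of $M=M\times\{0\}$ in $M\times[0,\infty)$, with last coordinate $r$. A metric $g^+$ on its interior is a \emph{Poincar\'e metric} if $r^2g^+$ extends smoothly to a Lorentz metric on $\hM$ inducing a metric conformal to $g$ on $M$, and if $\Ric(g^+)+ng^+$ is $O(r^\infty)$ for $n$ odd, and $O(r^{n-2})$ for $n$ even. We use the following facts from \cite[Chapters 3 and 4]{FG}.

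Given a metric $g$ in the conformal class, a diffeomorphism fixing $M$ puts $g^+$ near $M$ in the \emph{normal form}
\[
g^+=r^{-2}(\dd r^2+g_r),\qquad g_r\sim g+\textstyle\sum_{j\ge1}v_jr^j .
\]
The tangential and normal components of Einstein's equation then read
\begin{align}
D(D-n)g_r-(\tr Dg_r)\,g_r&=Dg_r\,g_r^{-1}Dg_r-\tfrac12(\tr Dg_r)Dg_r+2r^2\Ric(g_r),\label{FGa}\\
\tr D(D-2)g_r&=\tfrac12|Dg_r|^2,\label{FGb}
\end{align}
with traces and norms taken for $g_r$. They determine the $v_j$ with $j<n$. These vanish for odd $j$, and $-v_2$ is the Schouten tensor of $g$. If $n$ is even, any $g_r$ with these coefficients defines a Poincar\'e metric. If $n$ is odd, $\tau=v_n$ is trace-free and divergence-free, every such $\tau$ occurs, and $\tau$ determines all further coefficients. The condition $\tau=0$ does not depend on the choice of $g$.

\subsection{Schr\"odinger manifolds}

\begin{defi}[\cite{DL}]
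A \emph{Schr\"odinger manifold} with boundary $(M,[g],\xi)$ is a triple $(\hM,\hg,\hxi)$, where $\hg$ is a Lorentz metric on the interior of $\hM$, and $\hxi$ is a nowhere vanishing vector field on $\hM$ which is null and Killing for $\hg$, such that
\begin{enumerate}
\item $\hxi=\xi$ on $M$;
\item $\hg^{\,-1}=\xi\otimes\xi$ on $M$;
\item $g^+=\hg+\htheta\otimes\htheta$ is a Poincar\'e metric for $(M,[g])$, where $\htheta=\hg(\hxi)$.
\end{enumerate}
\end{defi}

We call it \emph{exact} if $\Ric(g^+)+ng^+=0$. We say it is \emph{of class} $C^k$ if $r^2g^+$ is smooth in the interior, but only required to be $C^k$ up to the boundary.

\begin{lem}\label{pairLem}
Giving a Schr\"odinger manifold amounts to giving a Poincar\'e metric $g^+$ with a nowhere vanishing null Killing field $\hxi$ that extends $\xi$.
\end{lem}

\begin{proof}
Adding a constant multiple of $\htheta\otimes\htheta$ to a metric changes neither the form $\htheta$ dual to $\hxi$, nor the fact that $\hxi$ is null and Killing. It preserves the determinant, hence also the signature. Moreover $\hg^{\,-1}=(g^+)^{-1}+\hxi\otimes\hxi$ and $(g^+)^{-1}=O(r^2)$, so the second axiom follows from the other two.
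\end{proof}

\section{Formal theory of Schr\"odinger manifolds}\label{formalSection}

\subsection{Null Killing fields of Poincar\'e metrics}

The first lemma is classical. It underlies the null reduction of \cite{JN}, and has been used at conformal infinity in Lifshitz holography \cite{CHOR}.

\begin{lem}\label{twistLem}
Let $\xi$ be a nowhere vanishing null Killing field of a Lorentz metric $g$, and $\theta=g(\xi)$. Then $\Ric(\xi,\xi)\ge0$, with equality exactly where $\theta\wedge\dd\theta=0$.
\end{lem}

\begin{proof}
We have $0=\frac12\Delta|\xi|^2=|\nabla\xi|^2-\Ric(\xi,\xi)$ and $\nabla\theta=\frac12\dd\theta$. Since $\iota_\xi\dd\theta=0$, the norm of $\dd\theta$ is that of the form it induces on the Euclidean space $\xi^\perp/\xi$. This form vanishes if and only if $\theta\wedge\dd\theta=0$.
\end{proof}

\begin{lem}\label{KillLem}
Let $\hxi$ be a Killing field of a Poincar\'e metric in normal form, smooth up to $M$. Its restriction $\xi$ to $M$ is a conformal Killing field. If $L_\xi g=0$, then near $M$ the field $\hxi$ is the $r$-independent field $\xi$, and $L_\xi g_r=0$.
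\end{lem}

\begin{proof}
Write $\hxi=\rho\,\partial_r+Z$, with $Z$ tangential. The normal component of Killing's equation is $\partial_r\rho=\rho/r$, so $\rho=r\psi$ with $\psi$ a function on $M$. The tangential component at $r=0$ is $L_\xi g=2\psi g$. If $\psi=0$, the mixed component gives $\partial_rZ=0$, and the tangential one gives $L_\xi g_r=0$.
\end{proof}

\subsection{Existence, uniqueness and symmetries}

For a Bargmann manifold $(M,g,\xi)$, consider the space of symmetric $2$-tensors
\begin{equation}
\boxed{\,\cK=\{v\ :\ L_\xi v=0,\ \ v(\xi)\wedge\theta=0\}\,}
\end{equation}
It contains $g$, and is a module over the $\xi$-invariant functions.

\begin{thm}\label{formalThm}
Let $(M,[g],\xi)$ be any conformal Bargmann structure.
\begin{enumerate}
\item It is the boundary of a Schr\"odinger manifold.
\item Any two such manifolds are related near $M$ by a diffeomorphism fixing $M$, which matches the fields $\hxi$ exactly, and the metrics $r^2g^+$ modulo $O(r^n)$.
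\item If $n$ is odd, their classes modulo $O(r^\infty)$ correspond bijectively, through $\tau=v_n$, to the trace-free, divergence-free elements of $\cK$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $v\in\cK$ be a metric close to $g$, so that $v(\xi)=\phi\theta$ with $\phi>0$ and $\xi\phi=0$. For the metric $v/\phi$, the field $\xi$ is Killing and its dual form $\theta$ is closed. Hence $\xi$ is parallel, and it annihilates the Ricci tensor of $v/\phi$ and the Hessian of every $\xi$-invariant function. The conformal transformation law of the Ricci tensor now gives $\Ric(v)\in\cK$. Also $w\,v^{-1}w\in\cK$ for all $w\in\cK$.

Suppose that $v_1,\dots,v_{j-1}\in\cK$. By the preceding remarks, the coefficient of $r^j$ in (\ref{FGa}) shows that
\[
(j-n)v_j-(\tr_gv_j)\,g\in\cK .
\]
The function $\tr_gv_j$ is $\xi$-invariant, by this relation if $j=2$, and by (\ref{FGb}) otherwise. So $v_j\in\cK$, unless $j=n$.

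For $n$ even we stop the series below order $n$. For $n$ odd we choose any trace-free, divergence-free $\tau\in\cK$, for instance $0$, and sum the series by Borel's method, with cutoffs pulled back from $\cM\times[0,\infty)$. In both cases $g_r\in\cK$ for all $r$. Thus $\xi$ is a null Killing field of $g^+$, and Lemma \ref{pairLem} gives the first assertion.

Given any Schr\"odinger manifold, put $g^+$ in normal form relative to $g$. Then $\hxi=\xi$ by Lemma \ref{KillLem}, and the $v_j$ with $j<n$ are determined. This is the second assertion.

It remains to show that $\tau\in\cK$ is necessary when $n$ is odd. Lemma \ref{KillLem} gives $L_\xi\tau=0$. Since $g_r(\xi,\xi)=0$ for all $r$, evaluating (\ref{FGa}) on $(\xi,\xi)$ yields
\[
|Dg_r(\xi)|^2+2r^2\Ric(g_r)(\xi,\xi)=O(r^\infty).
\]
The second term is non-negative by Lemma \ref{twistLem}. The first is the squared norm of the form induced by $Dg_r(\xi)$ on $\xi^\perp/\xi$. Hence $Dg_r(\xi)\wedge g_r(\xi)=O(r^\infty)$. As $v_j\in\cK$ for $j<n$, the coefficient of $r^n$ in this expression is $n\,\tau(\xi)\wedge\theta$.
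\end{proof}

\begin{cor}\label{autCor}
Let $(\hM,\hg,\hxi)$ be a Schr\"odinger manifold. A diffeomorphism of $M$ belongs to $\Sch(M,g,\xi)$ if and only if it extends, near $M$, to a diffeomorphism $\Phi$ with $\Phi_*\hxi=\hxi$ and $r^2(\Phi^*g^+-g^+)=O(r^n)$. If $n$ is odd and $\tau=0$, one may replace $O(r^n)$ by $O(r^\infty)$.
\end{cor}

\begin{proof}
The restriction of such a $\Phi$ to $M$ is conformal and preserves $\xi$. Conversely, an element of $\Sch(M,g,\xi)$, extended trivially in $r$, pulls back the given Schr\"odinger manifold to another one with the same boundary. Theorem \ref{formalThm} then applies.
\end{proof}

\subsection{Necessity of the Bargmann condition}

\begin{pro}\label{conversePro}
Let $(M,[g])$ be any Lorentzian conformal manifold of dimension $n\ge3$. Suppose that a nowhere vanishing vector field $\xi$ on $M$ extends to a null Killing field of a Poincar\'e metric. Then $\xi$ is null, and is parallel near each point for some metric in $[g]$.
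\end{pro}

\begin{proof}
By Lemma \ref{KillLem}, $\xi$ is a conformal Killing field. As it does not vanish, we can choose $g$ locally so that $L_\xi g=0$. In the associated normal form $g_r(\xi,\xi)=0$ for all $r$. So $\xi$ is null and $v_2(\xi,\xi)=0$, that is, $\Ric(g)(\xi,\xi)=0$. By Lemma \ref{twistLem}, locally $\theta=\phi\,\dd t$ with $\phi>0$, and $L_\xi\theta=0$ gives $\xi\phi=0$. For $g/\phi$, the field $\xi$ is Killing with closed dual form, hence parallel.
\end{proof}

\begin{rmk}
For the Fefferman metric of a strictly pseudoconvex CR manifold, the generator of the circle action is dual to a multiple of the contact form \cite{Lee}, so $\theta\wedge\dd\theta\ne0$. It therefore never extends to a null Killing field of a Poincar\'e metric. This answers the third question of \cite{DL} in the negative.
\end{rmk}

\section{Exact Schr\"odinger manifolds}\label{exactSection}

\begin{defi}
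A Bargmann manifold is \emph{tame} if the following conditions hold.
\begin{enumerate}
\item We have $\theta=\dd t$ and $\cM=\Sigma\times T$, with $\Sigma$ connected and $T$ an open interval. We also allow the periodic case, where $\cM$ is the quotient of $\Sigma\times\bbR$ by a map $(x,t)\mapsto(\varphi(x),t+t_0)$.
\item On each compact interval of time, the metrics $h_t$ on $\Sigma$ are complete, with injectivity radius bounded below, and their curvature, the tensors $\partial_t^lh_t$, and each covariant derivative of these are bounded.
\end{enumerate}
\end{defi}

The second condition is automatic when $\Sigma$ is compact. Nothing is required of $A$ and $U$. In the periodic case we work on $\Sigma\times\bbR$, and indicate where periodicity needs attention.

We call a metric $h$ of bounded geometry \emph{$\eps$-flat} if its injectivity radius is at least $1$, and its curvature tensor with its first six derivatives is bounded by $\eps$. Multiplying $g$ by a large function of time, we can make all the $h_t$ $\eps$-flat, for any given $\eps>0$. Constants in estimates such as $O(\eps)$ depend only on $d$.

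\subsection{Reduction to a triangular system}

Let $X=\Sigma\times(0,1]$. Indices $a,b$ refer to $\Sigma$, the index $0$ to $r$, and $i,j,l$ to $X$. We seek $g^+=r^{-2}\bg$, where $\bg$ is itself a Bargmann metric on $M\times(0,1]$:
\begin{equation}\label{ansatz}
\boxed{\,\bg=\gamma_{ij}\,\dd x^i\dd x^j+2\,\dd t\odot(\dd s+A_i\dd x^i+U\dd t)\,}
\end{equation}
Here $\gamma$, $A$, $U$ live on $X$ and depend on $t$. Then $\xi$ is automatically a null Killing field of $g^+$. We start from the $A$ and $U$ of (\ref{Barg}) and will add globally defined corrections to them, so the bundle $M$ need not be trivial.

For any metric on a manifold carrying the function $r$, put
\begin{equation}
S=\Ric+\frac mr\nabla^2r,\qquad Q=r\Delta r-n(|\dd r|^2-1).
\end{equation}
The conformal transformation law gives
\begin{equation}\label{conf}
\Ric(g^+)+ng^+=S(\bg)+r^{-2}Q(\bg)\,\bg .
\end{equation}
Write $\Div_m=r^m\Div r^{-m}$ and $\Delta_m=\Delta-\frac mr\nabla_{\nabla r}$, and let $\dd^*$ be the adjoint of $\dd$ for the measure $r^{-m}\mathrm{vol}$. The contracted Bianchi identity and the formula $\Div\nabla^2r=\dd\Delta r+\Ric(\nabla r)$ give, in any dimension and signature,
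\begin{equation}\label{Bianchi}
\Div_mS-\tfrac12\,\dd\tr S=\frac m{2r^2}\,\dd Q .
\end{equation}

\begin{lem}\label{redLem}
Let a dot denote $\partial_t$, and let all other operations refer to $(X,\gamma)$. Put $F=\dd A$ and $B=\frac12(\dot\gamma-F)$. Then $Q(\bg)=Q(\gamma)$, the tensor $S=S(\bg)$ annihilates $\xi$, and
\begin{align}
S_{ij}&=S(\gamma)_{ij},\\
Y:=2S_{tj}\dd x^j&=\dd^*F+\Div_m\dot\gamma-\dd\tr\dot\gamma,\label{Y}\\
S_{tt}&=\Div_m(\dot A-\dd U)-\partial_t\tr B-\tr B^2 .\label{Stt}
\end{align}
If $S(\gamma)=0$ and $Q(\gamma)=0$ for all $t$, then $\dd^*Y=0$.
\end{lem}

\begin{proof}
The Christoffel symbols of $\bg$ with an upper index $t$ or a lower index $s$ vanish. Those with an upper index $s$ do not contribute. The others are the symbols of $\gamma$, together with $\Gamma^i_{tj}=B^i{}_j$ and $\Gamma^i_{tt}=(\dot A-\dd U)^i$. Hence
\[
\Ric_{tj}=\nabla_iB^i{}_j-\nabla_j\tr B,\qquad
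\Ric_{tt}=\Div(\dot A-\dd U)-\partial_t\tr B-\tr B^2,
\]
while $\nabla^2_{tj}r=-\Gamma^0_{tj}$ and $\nabla^2_{tt}r=-\Gamma^0_{tt}$. This gives the formulas. If $S(\gamma)$ and $Q(\gamma)$ vanish, then $S=\dd t\odot Y+S_{tt}\dd t^2$ is trace-free. As $\dd t$ is parallel and $\nabla_\xi S=0$, the identity (\ref{Bianchi}) for $\bg$ reduces to $\Div_mY=0$.
\end{proof}

We shall solve successively for $\gamma$, $A$ and $U$.

\subsection{Weighted spaces and a model problem}\label{modelSection}

Tensors on $X$ are measured with $\gamma_0=\dd r^2+h$. The norm of $k$ in $C^j_\delta$ is the supremum, over $p\in X$, of $r(p)^{-\delta}$ times the $C^{j,1/2}$ norm of its components on the ball of radius $r(p)/2$ about $p$, rescaled to unit size.

Let $\cA^\delta$ be the space of time-dependent tensors whose components satisfy $D^i\partial_x^\beta\partial_t^lk=O(r^\delta)$ for all $i,\beta,l$, locally uniformly on $\Sigma\times T$. Let $\cA^\delta_u\subset\cA^\delta$ consist of those which are also smooth functions of $t$ with values in every $C^j_\delta$.

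\begin{lem}\label{cutLem}
If $f\in\cA^{\delta'}$ with $\delta'>\delta$, there is a function $\chi$, equal to $1$ near $r=0$ and to $0$ for $r\ge\frac12$, such that $\chi f\in\cA_u^\delta$.
\end{lem}

\begin{proof}
Take a locally finite partition of unity $(\psi_i)$ on $\Sigma\times T$, with compact supports, and a function $\chi_0$ equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$. The $C^j_\delta$ norm of $\partial_t^l(\psi_i\chi_0(r/\epsilon_i)f)$ is at most a constant, depending on $i,j,l$, times $\epsilon_i^{\delta'-\delta}$. Choose $\epsilon_i\le1$ so that it is at most $2^{-i}$ for $j,l\le i$, and put $\chi=\sum\psi_i\chi_0(r/\epsilon_i)$.
\end{proof}

The model operators act on $r$-dependent tensor fields on $\Sigma$:
\begin{equation}
P_{p,q}=(D-p)(D-q)+r^2\Delta_h .
\end{equation}

\begin{lem}\label{modelLem}
Let $h$ be $1$-flat, $p<\delta<q$ and $b<q$. The problem $P_{p,q}v=f\in C^0_\delta$, with either $v\in C^{2,1/2}(\Sigma)$ or $(D-b)v\in C^{1,1/2}(\Sigma)$ prescribed at $r=1$, has a unique solution $v\in C^2_\delta$. The norm of the solution operator is bounded independently of $(\Sigma,h)$.
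\end{lem}

\begin{proof}
Choose $q'$ with $\max(\delta,b)<q'<q$. Put $w=r^\delta+Cr^{q'}$, with $C>0$ so large that $(D-b)w>0$ at $r=1$. Then $w$ is comparable to $r^\delta$, and $P_{p,q}w\le-c_0w$ for some $c_0>0$. The substitution $v=wu$ gives
\[
D^2u+\beta(r)Du+r^2\Delta_hu-\zeta(r)u=f/w,
\]
where $\beta,\zeta$ are bounded and $\zeta\ge c_0$. The boundary condition prescribes $u$, or $Du+b'u$ with $b'>0$. Dirichlet data can be reduced to zero by subtracting an extension.

Consider this problem on $\Omega\times[\epsilon,1]$, with $\Omega\subset\Sigma$ relatively compact and $u=0$ on the new part of the boundary. It is symmetric and coercive for a measure $\varpi(r)\,\dd r\,\mathrm{vol}_h$, so it has a weak solution. The weak maximum principle, applied to $|u|$, bounds this solution by the data, independently of $\Omega$ and $\epsilon$. Schauder estimates \cite{GT} on the rescaled balls give a limit on $X$ with the required bound.

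For uniqueness, let $\rho\ge0$ be a proper function on $\Sigma$ with bounded gradient and Hessian; it exists since the geometry is bounded. For large $C'$, the function $\psi=C'+\rho-\log r$ is a positive strict supersolution of the equation and of the boundary condition, and is proper on $X$. A bounded solution of the homogeneous problem therefore satisfies $|u|\le\eta\psi$ for every $\eta>0$.
\end{proof}

\begin{rmk}\label{regRmk}
Invertibility persists under small perturbations of the operator. All the systems below, linear or not, have scalar principal part $\gamma^{ij}\partial_i\partial_j$, with a Dirichlet or Neumann-type condition on each component. When the data have bounded derivatives of all orders, Schauder estimates therefore put a $C^2_\delta$ solution in every $C^j_\delta$, and make the linearized problem invertible there. By the implicit function theorem, the solution depends smoothly in every $C^j_\delta$ on any finite number of parameters.

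We take as parameters $t$ and the flow times of compactly supported vector fields on $\Sigma$, and pull back all data by these flows. By uniqueness, the solution is pulled back as well. Thus tame metrics and sources in $\cA^\delta_u$ give solutions in $\cA^\delta_u$.
\end{rmk}

\subsection{The spatial metric}

In this subsection and the next, $d\ge2$. An approximate solution of $S=Q=0$ is
\begin{equation}
\gamma_1=\Big(1+\frac{R(h)}{dm}\,r^2\Big)\dd r^2+h-\frac{r^2}d\,\Ric(h).
\end{equation}
Indeed, for a metric $(1+\alpha r^2)\dd r^2+h+r^2\pi$ one finds, at $r=0$,
\[
S_{ab}=\Ric(h)_{ab}+(m-1)\pi_{ab},\qquad S_{0a}=0,\qquad -S_{00}=r^{-2}Q=\tr\pi+m\alpha .
\]
So $S(\gamma_1)=O(\eps r)$ and $Q(\gamma_1)=O(\eps r^4)$ when $h$ is $\eps$-flat.

On the inner boundary $r=1$, let $\sigma$ be the induced metric, $\nu=\nabla r/|\dd r|$ the unit normal, and $K$ the second fundamental form. Put $\kappa=\tr K-m|\dd r|$.

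\begin{pro}\label{spacePro}
There is $\eps_0=\eps_0(d)>0$ with the following property. If $h$ is $\eps$-flat and $c$ is a constant, with $\eps,|c|\le\eps_0$, there is a metric $\gamma=\gamma_1+k$ on $X$, with $\|k\|_{C^2_{5/2}}=O(\eps+|c|)$, such that $S(\gamma)=0$, $Q(\gamma)=0$, and
\begin{equation}\label{brane}
\boxed{\,\gamma_{0a}=0,\qquad K-\kappa\,\sigma=(m+c)\,\sigma\qquad\text{at }r=1.\,}
\end{equation}
It depends smoothly on parameters. For a tame family $h_t$ and a smooth function $c(t)$, we have $k\in\cA_u^{5/2}$.
\end{pro}

\begin{proof}
\emph{The gauge-fixed problem.} Let $\mathring\Gamma$ be the connection of $\gamma_0$, and define a vector field by
\[
W^i=\gamma^{jl}(\Gamma^i_{jl}-\mathring\Gamma^i_{jl})+\frac mr\,\gamma^{0i}+\frac1r(\gamma^{00}-n)\,\delta^i_0 .
\]
It is chosen so that $W^0=-Q/r$. Note that $W(\gamma_0)=0$ and $W(\gamma_1)=O(\eps r^2)$. We solve
\begin{equation}\label{gauged}
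S(\gamma)=\tfrac12L_W\gamma
\end{equation}
with the following conditions at $r=1$, where $N=\gamma_{00}^{1/2}$:
\begin{equation}\label{bc}
\begin{aligned}
\gamma_{0a}&=0,\qquad \partial_r\gamma_{ab}=\frac2{d-1}\big(m-(m+c)N\big)\gamma_{ab},\\
\partial_r\gamma_{00}&=\frac{2d}{d-1}N^2\big(m-(m+c)N\big)+2nN^2(N^2-1).
\end{aligned}
\end{equation}
When $\gamma_{0a}=0$ along $r=1$, we have there $|\dd r|=1/N$, $K_{ab}=\partial_r\gamma_{ab}/2N$, and $\Delta r=\tr K/N-\partial_r\gamma_{00}/2N^4$. So (\ref{bc}) is equivalent to (\ref{brane}) together with $Q=0$ at $r=1$.

\emph{The linearization.} At $\gamma_0$, the variations of $\nabla^2r$ and of $W$ in a direction $k$ are
\[
-\nabla_{(i}k_{j)0}+\tfrac12\partial_rk_{ij},\qquad
\nabla^jk_{ji}-\tfrac12\nabla_i\tr k-\frac mr\,k_{0i}-\frac1r\,k_{00}\,\delta_{0i}.
\]
Apart from terms of the form $r^2\,\mathrm{Rm}(h)*k$, the linearization of $-2r^2(S-\frac12L_W\gamma)$ therefore has the components
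\begin{equation}\label{lin}
P_{2,n}k_{00},\qquad P_{1,m}k_{0a}-r\,\partial_ak_{00},\qquad P_{0,n}k_{ab}.
\end{equation}
The linearization of (\ref{bc}) in $(k,c)$ is
\begin{equation}\label{linbc}
\begin{aligned}
k_{0a}&=0,\qquad Dk_{ab}=-\frac{mk_{00}+2c}{d-1}\,h_{ab},\\
Dk_{00}&=\Big(n-\frac2{d-1}\Big)k_{00}-\frac{2dc}{d-1}.
\end{aligned}
\end{equation}
This system is triangular. Since $2<\frac52<m$ and $n-\frac2{d-1}<n$, Lemma \ref{modelLem} with $\delta=\frac52$ solves the inhomogeneous problem for $k_{00}$, and then for $k_{0a}$ and $k_{ab}$. The model problem is thus uniformly invertible.

The expression $r^2(S-\frac12L_W\gamma)$ is a polynomial in $\gamma$, $\gamma^{-1}$, $r\mathring\nabla\gamma$, $r^2\mathring\nabla^2\gamma$ and $r^2\mathrm{Rm}(h)$. At $\gamma_1$ it is $O(\eps)$ in $C^0_{5/2}$, and the error in (\ref{bc}) is $O(\eps+|c|)$. The linearization at $\gamma_1+k$ differs from the model by $O(\eps+|c|+\|k\|)$ in operator norm. The contraction principle gives a solution $k=O(\eps+|c|)$, unique in a ball of fixed radius. Remark \ref{regRmk} gives its regularity.

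\emph{The vanishing of $W$.} Insert (\ref{gauged}) and $Q=-rW^0$ into (\ref{Bianchi}). Since $\nabla^ir\,\nabla_jW_i=\partial_jW^0-W^i\nabla^2_{ij}r$, the terms in $\dd W^0$ cancel, and we get
\begin{equation}\label{Lop}
\mathcal LW:=\Delta_mW+S(W)+\frac m{r^2}\,W^0\,\nabla r=0 .
\end{equation}
At $r=1$ we have $W^0=0$. For $Z$ tangent to this boundary, $\nabla^2r(\nu,Z)=Z|\dd r|$, so Codazzi's equation and (\ref{brane}) give
\[
S(\nu,Z)=\Div_\sigma(K-\kappa\,\sigma)(Z)=0 .
\]
Hence $0=(L_W\gamma)_{0a}=\gamma_{ab}\,\partial_rW^b$ at $r=1$. Now $r^2\mathcal L$ is an $O(\eps+|c|)$ perturbation of $P_{1,m}$ on the normal component, which satisfies a Dirichlet condition, and of $P_{0,n}$ on the tangential one, which satisfies a Neumann condition. Since $W\in C^2_{3/2}$ and $1<\frac32<m$, Lemma \ref{modelLem} gives $W=0$. Therefore $S=0$ and $Q=0$.
\end{proof}

\subsection{Energy balance on compact spaces}

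Suppose that $\Sigma$ is compact. Changing $A$ does not change the flux of $Y$ through $r=1$, because $(\dd^*F)(\nu)$ is a divergence there. To solve $Y=0$ we must first make this flux vanish. This is the role of the constant $c$.

\begin{pro}\label{fluxPro}
For $\Sigma$ compact, one can choose the representative $g$ of the conformal Bargmann structure and a smooth function $c(t)$ so that Proposition \ref{spacePro} applies, with $\eps$ and $c$ as small as we wish, and $\int_{r=1}Y(\nu)\,\mathrm{vol}_\sigma=0$ for all $t$.
\end{pro}

\begin{proof}
Let $\cV$ be the volume of $\sigma$, and $E$ the mean value of $\kappa+m$. Since $\dot\gamma_{0a}=0$ at $r=1$, the first variation of the mean curvature is
\[
2\,\partial_t\tr K=(\dd\tr\dot\gamma-\Div\dot\gamma)(\nu)-\langle K,\dot\sigma\rangle .
\]
Also $\dot\gamma(\nabla r,\nu)=-2\,\partial_t|\dd r|$. With (\ref{Y}) and (\ref{brane}), this gives
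\begin{equation}\label{flux}
\int Y(\nu)=-\int\big(2\dot\kappa+(\kappa+m+c)\tr\dot\sigma\big)=-2\Big(\frac{\dd}{\dd t}(E\cV)+c\,\dot\cV\Big).
\end{equation}
The vanishing of this expression is unaffected by a change of time coordinate.

Choose a smooth positive function $V(t)$, and normalize $g$ so that $h_t$ has volume $V(t)$. We take $V$ so large that $\mathrm e^{2\lambda}h_t$ is $\eps$-flat for all $t$ and all $|\lambda|\le1$. In the periodic case we take $V$ constant. Otherwise we take it non-increasing before some time $t_*$, and non-decreasing after $t_*$.

Apply Proposition \ref{spacePro} to $(\mathrm e^{2\lambda}h_t,c)$, and put $\Psi_t(\lambda,c)=(\log(\cV/V),E)$. Whatever $\lambda$ is, the equations for $k$ hold when $k$, $c$ and the curvature vanish. So their $\lambda$-derivative is $O(\eps+|c|)$, and so is $\partial_\lambda k$. Solving (\ref{lin}) and (\ref{linbc}) explicitly gives
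\[
\partial_ck=r^n\big(\mathrm e^{2\lambda}h_t-d\cdot\dd r^2\big)+O(\eps+|c|).
\]
By (\ref{brane}), $\kappa+m=(m/N-m-dc)/(d-1)$. Since only mean values are involved, we obtain, uniformly in $t$,
\[
\Psi_t(0,0)=O(\eps),\qquad
\frac{\partial\Psi_t}{\partial(\lambda,c)}=\begin{pmatrix}d&d/2\\0&d/2\end{pmatrix}+O(\eps+|c|).
\]
Fix a small $E_0>0$, and then $\eps$ much smaller. For $|E|\le E_0$, the equation $\Psi_t(\lambda,c)=(0,E)$ has a unique small solution $(\lambda,c)$. It is smooth in $(t,E)$, and $c=2E/d+O(\eps+E^2)$. For these solutions $\cV=V$, so (\ref{flux}) vanishes exactly when
\[
\dot E=-\big(E+c(t,E)\big)\,\dot V/V,
\]
which we solve with $E(t_*)=0$. In the periodic case the solution is $E=0$. Otherwise, $E+c$ has the sign of $E$ for $E_0/2\le|E|\le E_0$. In this range $|E|$ cannot increase as $t$ moves away from $t_*$, so the solution exists on all of $T$. We finally replace $g$ by $\mathrm e^{2\lambda(t)}g$.
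\end{proof}

\subsection{The Coriolis and Newton potentials}

We now fix $\gamma$, with $\eps$ and $c$ small. If $d\ge2$, it is given by Proposition \ref{fluxPro} for $\Sigma$ compact, and by Proposition \ref{spacePro} with $c=0$ otherwise. If $d=1$, we take $\gamma=\gamma_0$. In all cases $S(\gamma)=0$, $Q(\gamma)=0$ and $\gamma-\gamma_0\in\cA^2$.

\begin{pro}\label{potPro}
One can add elements of $\cA^2$ to $A$ and $U$ so that $S(\bg)=0$ in a neighborhood of $r=0$.
\end{pro}

\begin{proof}
\emph{The equation $Y=0$.} For $d=1$, formula (\ref{Y}) gives $Y=0$ already, so let $d\ge2$. By (\ref{Y}), $Y\in y+\cA^1$ for a time-dependent $1$-form $y$ on $\Sigma$. Since $\dd^*\dd(r^2y)\in2(m-1)y+\cA^1$, subtracting $r^2y/(2m-2)$ from $A$ makes $Y\in\cA^1$.

We next write $Y=\dd^*G$. The vector density $\mathbf Y^i=r^{-m}\sqrt{\det\gamma}\;Y^i$ satisfies $\partial_i\mathbf Y^i=0$, by Lemma \ref{redLem}. There is a vector density $\mathbf q$ on $\Sigma$, smooth in $t$, with $\partial_a\mathbf q^a=\mathbf Y^0|_{r=1}$. Indeed, on a connected manifold, the only obstruction is the integral in the compact case, and it vanishes by Proposition \ref{fluxPro}. The usual proof, by a partition of unity and the Poincar\'e lemma with compact supports, preserves smoothness in parameters. Define a skew tensor density by
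\[
\mathbf G^{ab}=0,\qquad \mathbf G^{0a}=-\mathbf G^{a0}=\mathbf q^a+\int_r^1\mathbf Y^a\,\dd r .
\]
Then $\partial_j\mathbf G^{ij}=\mathbf Y^i$. This says that the $2$-form $G$ with $\mathbf G^{ij}=r^{-m}\sqrt{\det\gamma}\;G^{ij}$ satisfies $\dd^*G=Y$. As $m>2$, we have $r^m\int_r^1\rho^{1-m}\dd\rho=O(r^2)$, so $G\in\cA^2$. By Lemma \ref{cutLem}, choose $\chi$ with $\chi G\in\cA_u^{3/2}$.

Consider the following problem for a $1$-form $\alpha$:
\begin{equation}\label{Hodge}
(\dd^*\dd+\dd\dd^*)\alpha=-\dd^*(\chi G),\qquad \alpha_0=0,\ \ \partial_r\alpha_a=0\ \text{ at }r=1 .
\end{equation}
The weighted Weitzenb\"ock formula reads $\dd^*\dd+\dd\dd^*=-\Delta_m+\Ric+m\nabla^2\log r$. Since $S(\gamma)=0$, this is the operator $-\mathcal L$ of (\ref{Lop}). As $1<\frac52<m$, Lemma \ref{modelLem} and Remark \ref{regRmk} give a solution $\alpha\in\cA_u^{5/2}$.

Applying $\dd^*$ to (\ref{Hodge}) shows that $f=\dd^*\alpha\in C^2_{3/2}$ satisfies $\Delta_mf=0$. At $r=1$ we have $\iota_\nu\dd\alpha=0$. So $(\dd^*\dd\alpha)(\nu)$, which is up to sign the tangential divergence of $\iota_\nu\dd\alpha$, vanishes, and (\ref{Hodge}) gives $\nu(f)=0$. The operator $r^2\Delta_m$ is a small perturbation of $P_{0,n}$, so $f=0$ by Lemma \ref{modelLem}. Adding $\alpha$ to $A$ therefore turns $Y$ into $\dd^*((1-\chi)G)$, which vanishes near $r=0$.

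\emph{The equation $S_{tt}=0$.} Let $d\ge1$. By (\ref{Stt}), $S_{tt}\in z+\cA^1$ for a function $z(x,t)$. Adding a function $u$ to $U$ changes $S_{tt}$ by $-\Delta_mu$, and leaves the other components alone. Subtracting $r^2z/(2m-2)$ from $U$ makes $S_{tt}\in\cA^1$. Choose a new $\chi$ with $\chi r^2S_{tt}\in\cA_u^{5/2}$. Since $0<\frac52<n$, we can solve $\Delta_mu=\chi S_{tt}$ with $u\in\cA_u^{5/2}$ and $u=0$ at $r=1$. Adding $u$ to $U$ completes the construction.

Each of the two equations is affine in its unknown, and contains no time derivative of that unknown. In the periodic case we can thus make $A$, and afterwards $U$, periodic by a partition of unity in $t$.
\end{proof}

\subsection{Regularity at conformal infinity}

The next argument follows the pattern of the Riemannian regularity theorem of \cite{CDLS}. We now use the notation $\cA^\delta$ for $H$-invariant objects on $M\times(0,1]$.

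\begin{pro}\label{regPro}
Suppose that $\bg-(\dd r^2+g)\in\cA^2$, and that $g^+=r^{-2}\bg$ satisfies $\Ric(g^+)+ng^+=0$ near $r=0$. Then an $H$-equivariant change of coordinates fixing $M$ puts $g^+$ in normal form, with $g_r$ of class $C^\infty$ up to $r=0$ if $n$ is odd, and of class $C^{n-1}$ if $n$ is even.
\end{pro}

\begin{proof}
The function $\widehat r=r\mathrm e^\omega$ satisfies $|\dd\log\widehat r\,|_{g^+}=1$ if and only if
\[
2\,\bg^{-1}(\dd r,\dd\omega)+r|\dd\omega|^2_{\bg}=(1-|\dd r|^2_{\bg})/r .
\]
In coordinates $y$ on $M$, this can be written $\partial_r\omega=\mathcal H(r,y,\partial_y\omega)$, where $\mathcal H$ satisfies the estimates defining $\cA^1$, with its last argument as a further smooth variable. The characteristic equations are ordinary differential equations in $r$ whose right-hand sides satisfy the same estimates. Solving them with $\omega=0$ at $r=0$ gives $\omega\in\cA^2$, and characteristics $y\in y_0+\cA^2$. These are the gradient lines of $\widehat r$. In the coordinates $(\widehat r,y_0)$, which we rename $(r,y)$, the metric is in normal form, with $v=g_r-g\in\cA^2$. The construction is canonical, hence global along $M$ and equivariant.

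Let $v^\circ$ be the $g$-trace-free part of $v$. Equations (\ref{FGa}) and (\ref{FGb}) take the form
\[
D(D-n)v^\circ=\cN_1(v),\qquad D(D-2)\tr_gv=\cN_2(v).
\]
The $\cN_i$ are smooth functions of $r^2$, of $v$, and of its derivatives by $D$ and $\partial_y$. Each term of $\cN_1$ has a factor $r^2$ or is at least quadratic in $v$. Each term of $\cN_2$ is at least quadratic.

Suppose that $v\in w+\cA^p$, where $p$ is half an odd integer and $w=O(r^2)$ is a polynomial in $r$, with smooth coefficients and no odd term of degree less than $n$. This holds for $p=\frac32$, with $w=0$. Then $\cN_i(v)\in\cN_i(w)+\cA^{p+1}$. The smooth functions $\cN_i(w)$ have no odd Taylor term of degree at most $n$, and they are $O(r^2)$ and $O(r^4)$ respectively.

Now $D(D-q)r^j=j(j-q)r^j$. Moreover, if $f\in\cA^2$ and $D(D-q)f\in\cA^{p+1}$, with $q$ a positive integer, two integrations give $f\in r^q\phi+\cA^{p+1}$ with $\phi$ smooth on $M$. So our supposition holds with $p+1$ in place of $p$, unless $\cN_1(w)$ has a term in $r^n$ and $n<p+1$. For $n$ odd this never happens, and $g_r$ is smooth. For $n$ even we reach $p=n-\frac12$, and $g_r$ is of class $C^{n-1}$.
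\end{proof}

\subsection{Main result: exact Schr\"odinger manifolds with prescribed boundary}

\begin{thm}\label{mainThm}
Let $(M,g,\xi)$ be a tame Bargmann manifold of any spatial dimension $d\ge1$. Then $(M,[g],\xi)$ is the boundary of a Schr\"odinger manifold $(\hM,\hg,\hxi)$ which satisfies
\begin{equation}
\boxed{\,\Ric(g^+)+(d+2)\,g^+=0,\qquad g^+=\hg+\htheta\otimes\htheta\,}
\end{equation}
throughout its interior. It is of class $C^\infty$ if $d$ is odd, and of class $C^{d+1}$ if $d$ is even. In normal form, its Taylor coefficients of order less than $d+2$ are those common to all Schr\"odinger manifolds with this boundary.
\end{thm}

\begin{proof}
Propositions \ref{spacePro}, \ref{fluxPro} and \ref{potPro} give a representative $g$ and a metric (\ref{ansatz}), with $\bg-(\dd r^2+g)\in\cA^2$, such that $S(\bg)=0$ and $Q(\bg)=0$ on a neighborhood of $M$. By (\ref{conf}), $g^+=r^{-2}\bg$ solves Einstein's equation there, and $\xi$ is a null Killing field of $g^+$. Proposition \ref{regPro} gives the stated regularity, and its change of coordinates preserves $\xi$. Lemma \ref{pairLem} then yields the Schr\"odinger manifold. The last assertion follows from (\ref{FGa}) and (\ref{FGb}).
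\end{proof}

\begin{cor}\label{localCor}
Let $(M,g,\xi)$ be any Bargmann manifold with $\cM=\Sigma\times T$ and $\theta=\dd t$, where $\Sigma$ is connected and $T$ is an interval. The conclusion of Theorem \ref{mainThm} holds over $\Sigma_0\times T$ for every relatively compact open set $\Sigma_0\subset\Sigma$. In particular, it holds near every point of every Bargmann manifold.
\end{cor}

\begin{proof}
By Greene's theorem \cite{Gre}, $\Sigma$ carries a complete metric of bounded geometry. Modify $h_t$ away from $\Sigma_0$ so that it equals this metric outside a fixed compact set. The resulting structure is tame.
\end{proof}

\begin{rmk}
For the flat structure no correction is needed, and we recover (\ref{SBM}). In general, in the coordinates of (\ref{ansatz}) we have $\htheta=\dd t/r^2$, and $\hg$ is obtained from $g^+$ by subtracting $1/(2r^2)$ from $U$. Formula (\ref{Stt}) and $Q=0$ then give
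\[
\Ric(\hg)+n\,\hg=\big(n+2|\dd r|^2_\gamma\big)\,\htheta\otimes\htheta .
\]
The source is a null fluid of positive density. The coefficient $d+4$ found in \cite{DL} is the case $|\dd r|=1$.
\end{rmk}

\begin{rmk}
For $d$ even, class $C^\infty$ cannot be achieved in general. The \emph{pp}-waves on $\bbR^n$ are tame, and their Fefferman--Graham obstruction tensor is a non-zero multiple of $\Delta^{n/2}U\,\dd t^2$ \cite{LN,ALLN}. When it does not vanish, no smooth exact Poincar\'e metric exists.
\end{rmk}

\section{Conclusion}\label{conclusionSection}

With the definition given in \cite{DL}, existence and uniqueness of Schr\"odinger manifolds are settled for all conformal Bargmann structures by Theorem \ref{formalThm}. Theorem \ref{mainThm} shows that the Einstein equation can moreover be solved exactly, for smooth data and for all time, as soon as the structure is tame.

Two limitations remain. First, when the instantaneous spaces have unbounded geometry, we obtain exact solutions only over relatively compact regions of space. The Codazzi argument in Proposition \ref{spacePro} needs an inner boundary on which $r$ is constant in space, whereas the general case would require a collar of variable thickness. We have not proved that tameness can be removed, and we know of no counterexample.

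Second, our exact solutions live on a collar, and their uniqueness and symmetries are asserted only at the level of jets. It would be interesting to know which Bargmann structures admit a complete filling on which the whole Schr\"odinger group acts.

\begin{thebibliography}{99}

\bibitem{ALLN} I. M. Anderson, T. Leistner, A. Lischewski, P. Nurowski, \emph{Conformal Walker metrics and linear Fefferman--Graham equations}, arXiv:1609.02371.

\bibitem{BM} K. Balasubramanian, J. McGreevy, \emph{Gravity duals for nonrelativistic conformal field theories}, Phys. Rev. Lett. 101 (2008) 061601.

\bibitem{CK} J. S. Case, A. Khaitan, \emph{The weighted ambient metric}, arXiv:2202.11153.

\bibitem{CHOR} M. H. Christensen, J. Hartong, N. A. Obers, B. Rollier, \emph{Boundary stress-energy tensor and Newton--Cartan geometry in Lifshitz holography}, arXiv:1311.6471.

\bibitem{CD} P. T. Chru\'sciel, E. Delay, \emph{Non-singular, vacuum, stationary space-times with a negative cosmological constant}, arXiv:gr-qc/0512110.

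\bibitem{CDLS} P. T. Chru\'sciel, E. Delay, J. M. Lee, D. N. Skinner, \emph{Boundary regularity of conformally compact Einstein metrics}, J. Differential Geom. 69 (2005) 111--136.

\bibitem{DBKP} C. Duval, G. Burdet, H. P. K\"unzle, M. Perrin, \emph{Bargmann structures and Newton--Cartan theory}, Phys. Rev. D 31 (1985) 1841--1853.

\bibitem{DGH} C. Duval, G. W. Gibbons, P. A. Horv\'athy, \emph{Celestial mechanics, conformal structures, and gravitational waves}, Phys. Rev. D 43 (1991) 3907--3922.

\bibitem{DL} C. Duval, S. Lazzarini, \emph{Schr\"odinger manifolds}, arXiv:1201.0683.

\bibitem{EK} A. Enciso, N. Kamran, \emph{Lorentzian Einstein metrics with prescribed conformal infinity}, arXiv:1412.4376.

\bibitem{FG} C. Fefferman, C. R. Graham, \emph{The Ambient Metric}, Annals of Mathematics Studies 178, Princeton University Press, 2012.

\bibitem{Fri} H. Friedrich, \emph{Einstein equations and conformal structure: existence of anti-de Sitter-type space-times}, J. Geom. Phys. 17 (1995) 125--184.

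\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GW} W. D. Goldberger, M. B. Wise, \emph{Modulus stabilization with bulk fields}, Phys. Rev. Lett. 83 (1999) 4922--4925.

\bibitem{GL} C. R. Graham, J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. 87 (1991) 186--225.

\bibitem{Gre} R. E. Greene, \emph{Complete metrics of bounded curvature on noncompact manifolds}, Arch. Math. 31 (1978) 89--95.

\bibitem{GS} M. J. Gursky, G. Sz\'ekelyhidi, \emph{A local existence result for Poincar\'e--Einstein metrics}, arXiv:1712.04017.

\bibitem{HR} J. Hartong, B. Rollier, \emph{Asymptotically Schr\"odinger space-times}, arXiv:1202.1433.

\bibitem{JN} B. Julia, H. Nicolai, \emph{Null-Killing vector dimensional reduction and Galilean geometrodynamics}, Nucl. Phys. B 439 (1995) 291--323.

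\bibitem{Lee} J. M. Lee, \emph{The Fefferman metric and pseudohermitian invariants}, Trans. Amer. Math. Soc. 296 (1986) 411--429.

\bibitem{LN} T. Leistner, P. Nurowski, \emph{Ambient metrics for $n$-dimensional pp-waves}, Comm. Math. Phys. 296 (2010) 881--898.

\bibitem{Met} R. R. Metsaev, \emph{CFT adapted gauge invariant formulation of arbitrary spin fields in AdS and modified de Donder gauge}, arXiv:0808.3945.

\bibitem{RS} L. Randall, R. Sundrum, \emph{Large mass hierarchy from a small extra dimension}, Phys. Rev. Lett. 83 (1999) 3370--3373.

\bibitem{Son} D. T. Son, \emph{Toward an AdS/cold atoms correspondence: a geometric realization of the Schr\"odinger symmetry}, Phys. Rev. D 78 (2008) 046003.

\end{thebibliography}

\end{document}
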